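\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The kissing polynomials and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Celsus, Dea\~no, Huybrechs and Iserles on polynomials orthogonal with respect to $\ee^{\ii\omega x}$ on $[-1,1]$: for every real $\omega$, those of even degree exist and have no zeros on the imaginary axis. When that axis is closed up into a circle, the suitably normalised polynomial solves a heat-type equation with $\omega$ as time. It is positive at $\omega=0$, and the second derivative test shows that it stays positive. Positivity at the point at infinity gives existence, and positivity at the other points excludes imaginary zeros. The same proof covers all oscillatory Gegenbauer weights.

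\medskip\noindent
\emph{Keywords:} orthogonal polynomials, oscillatory weights, Hankel determinants, maximum principle.
\end{abstract}

\section{The kissing polynomials}

\subsection{Introduction and background}

This paper is about the existence of orthogonal polynomials for the bilinear form
\begin{equation}\label{eq:form}
\langle f,g\rangle=\int_{-1}^1 f(x)g(x)\,\ee^{\ii\omega x}\dd x,\qquad \omega\in\mathbb{R}.
\end{equation}
The \emph{kissing polynomial} $p_n(z)$ is the monic polynomial of degree $n$ such that $\langle p_n,z^k\rangle=0$ for $0\le k<n$. These conditions are a linear system for its coefficients, and the determinant of the system is the \emph{Hankel determinant}
\[
h_{n-1}(\omega)=\det\big[\mu_{j+k}(\omega)\big]_{j,k=0}^{n-1},\qquad
\mu_m(\omega)=\int_{-1}^1x^m\ee^{\ii\omega x}\dd x .
\]
Hence $p_n$ exists and is unique exactly when $h_{n-1}(\omega)\ne0$. For a complex weight this can fail, as $h_0(\omega)=2\omega^{-1}\sin\omega$ already shows.

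Asheim, Dea\~no, Huybrechs and Wang \cite{ADHW} used the zeros of $p_n$ as Gaussian quadrature nodes for oscillatory integrals, and found numerically that the rules with an even number of nodes are always defined. Large degrees were studied by Riemann--Hilbert methods in \cite{Deano,BCD}. For the weights $(1-x^2)^\alpha\ee^{\ii\omega x}$, existence for special pairs $(\alpha,\omega)$ was obtained by Milovanovi\'c and his collaborators, see \cite{MCM} and the references there. For a cubic phase on an infinite contour, existence in even degree is due to Huybrechs, Kuijlaars and Lejon \cite{HKL}.

\subsection{Existence and the imaginary axis}

For the form \eqref{eq:form}, the question was settled by Celsus, Dea\~no, Huybrechs and Iserles.

\begin{theorem}[{\cite[Theorem 4.3]{CDHI}}]\label{thm:main}
Let $n\ge0$ be even and let $\omega$ be real. Then the monic polynomial $p_n(z)$ exists, and it has no zeros on the imaginary axis.
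\end{theorem}

The only earlier proof we know is the one in \cite{CDHI}. It uses the Toda equations to exclude common zeros of consecutive Hankel determinants, and a Riemann--Hilbert problem to derive an ordinary differential equation for $p_n$ with a moving singular point $z_*(\omega)$. An induction on the degree then controls the sign of $p_n(z_*(\omega))$.

The proof below treats one degree at a time and needs none of these tools. Apart from calculus and linear algebra, it uses only the fact that the zeros of a Legendre polynomial are real, simple and symmetric about the origin \cite[\S\S 3.3, 4.1]{Szego}.

Its starting point is a linear partial differential equation for $h_{n-1}p_n$, whose coefficients are explicit. This equation is not new. Up to a change of variables and an exponential factor, it is the Schr\"odinger equation of quantum Painlev\'e V, and Nagoya \cite{Nagoya} proved that moment determinants solve it; he attributes the link with isomonodromic deformations to Suleimanov. We derive it directly in a few lines. Our observation is that on the imaginary axis it becomes a real, forward parabolic equation, whose coefficients remain smooth at the point at infinity. The classical first-contact argument behind the maximum principle, see for instance \cite[Chapter 3]{PW}, then yields both assertions of the theorem together.

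In Section~\ref{sec:pde} we derive the equation, and in Section~\ref{sec:proof} we complete the proof of Theorem~\ref{thm:main}. The remaining material is not needed for that proof. Section~\ref{sec:further} contains two complements, and Appendix~\ref{app:asymp} gives a short derivation of the principal large-$\omega$ result of \cite{CDHI}.

\section{Differential equations}\label{sec:pde}

Throughout this section $n\ge1$ is fixed, of either parity, and $h=h_{n-1}$. A dot stands for $\partial/\partial\omega$ and a prime for $\partial/\partial z$. We work with the polynomial
\[
q(z,\omega)=\det
\begin{bmatrix}
\mu_0&\mu_1&\cdots&\mu_n\\
\vdots&\vdots&&\vdots\\
\mu_{n-1}&\mu_n&\cdots&\mu_{2n-1}\\
1&z&\cdots&z^n
\end{bmatrix},
\]
whose coefficients are entire functions of $\omega$. It satisfies
\begin{equation}\label{eq:q}
\langle q,z^k\rangle=0\quad(0\le k<n),\qquad\qquad q=h\,z^n+\ii\dot h\,z^{n-1}+\cdots .
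\end{equation}
Indeed, pairing with $z^k$ turns the last row into a copy of an earlier one. For the second formula, differentiate $h$ column by column, using $\dot\mu_m=\ii\mu_{m+1}$. Every term but the last has two proportional columns, so $\dot h=\ii M$, where $M$ is the minor of the entry $z^{n-1}$ above. The coefficient of $z^{n-1}$ in $q$ is $-M=\ii\dot h$. In particular, $p_n=q/h$ whenever $h\neq0$.

\subsection{An equation in $z$ and $\omega$}

\begin{lemma}\label{lem:pde}
For all real $\omega$ we have $\omega\dot q+Lq=0$, where
\[
Lf=\big((1-z^2)f'\big)'+\ii\omega\big((1-z^2)f'+nzf\big)+n(n+1)f .
\]
\end{lemma}

\begin{proof}
Since $1-x^2$ vanishes at $\pm1$, one integration by parts gives, for polynomials $f$ and $g$,
\[
\langle Lf,g\rangle=-\big\langle(1-z^2)f',g'\big\rangle+\big\langle(\ii\omega nz+n(n+1))f,g\big\rangle=\langle f,Lg\rangle .
\]
Moreover,
\begin{equation}\label{eq:monomial}
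Lz^k=\ii\omega(n-k)z^{k+1}+\big[n(n+1)-k(k+1)\big]z^k+\text{lower powers of }z.
\end{equation}

Put $R=\omega\dot q+Lq$. By \eqref{eq:q} and \eqref{eq:monomial}, $R$ has no term in $z^{n+1}$, and its coefficient of $z^n$ is $\omega\dot h+\ii\omega\cdot\ii\dot h=0$. Thus $\deg R<n$.

Now let $0\le k<n$. Differentiating $\langle q,z^k\rangle=0$ in $\omega$ gives $\langle\dot q,z^k\rangle=-\ii\langle q,z^{k+1}\rangle$. Therefore
\[
\langle R,z^k\rangle=\big\langle q,\;Lz^k-\ii\omega z^{k+1}\big\rangle=0,
\]
because $Lz^k-\ii\omega z^{k+1}=\ii\omega(n-1-k)z^{k+1}+\cdots$ has degree less than $n$.

The coefficients of $R$ thus solve a homogeneous linear system with determinant $h$, so $R=0$ wherever $h(\omega)\ne0$. The zeros of $h$ are isolated, since $h$ is entire and $h(0)$ is a positive Gram determinant. By continuity, $R=0$ for all real $\omega$.
\end{proof}

\subsection{A parabolic equation on the circle}

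We parametrise the imaginary axis, together with its point at infinity, by $z=\ii\tan\theta$, and set
\begin{equation}\label{eq:Q}
Q(\theta,\omega)=\cos^n\theta\;\operatorname{Re}\big[\ii^{-n}q(\ii\tan\theta,\omega)\big].
\end{equation}
This is a homogeneous polynomial of degree $n$ in $\sin\theta$ and $\cos\theta$. It therefore extends to a smooth function on $\mathbb{R}^2$, $2\pi$-periodic in $\theta$, with
\begin{equation}\label{eq:infinity}
Q(\pi/2,\omega)=\operatorname{Re}h(\omega).
\end{equation}

\begin{corollary}\label{cor:heat}
For all real $\theta$ and $\omega$,
\begin{equation}\label{eq:heat}
\omega\dot Q=\cos^2\theta\,\big(Q_{\theta\theta}-n^2Q\big)+(n\sin2\theta-\omega)\,Q_\theta .
\end{equation}
\end{corollary}

\begin{proof}
Substituting $z=\ii y$ in Lemma~\ref{lem:pde}, we see that $P=\ii^{-n}q(\ii y,\omega)$ satisfies
\[
\omega\dot P=\big((1+y^2)P_y\big)_y-\omega\big((1+y^2)P_y-nyP\big)-n(n+1)P .
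\]
The coefficients are real, so $\operatorname{Re}P$ satisfies the same equation for real $y$. With $y=\tan\theta$ we have $\partial_y=\cos^2\theta\,(1+y^2)\partial_y$ and, for any smooth function $\phi$,
\[
\cos^n\theta\,(1+y^2)\phi_y=(\partial_\theta+n\tan\theta)\big(\cos^n\theta\,\phi\big).
\]
Multiplying the equation for $\operatorname{Re}P$ by $\cos^n\theta$ therefore gives
\[
\omega\dot Q=\cos^2\theta\,(\partial_\theta+n\tan\theta)^2Q-\omega Q_\theta-n(n+1)Q .
\]
The first term on the right is $\cos^2\theta\,Q_{\theta\theta}+n\sin2\theta\,Q_\theta+(n+n^2\sin^2\theta)Q$. This proves \eqref{eq:heat} where $\cos\theta\ne0$, and by continuity everywhere.
\end{proof}

\section{Existence in even degree}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The case $n=0$ is trivial, so let $n\ge2$ be even. Replacing $\omega$ by $-\omega$ conjugates the moments, and with them the coefficients of $q$, so we may assume $\omega\ge0$. We claim that
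\begin{equation}\label{eq:positive}
Q(\theta,\omega)>0\qquad\text{for all }\theta\in\mathbb{R},\ \omega\ge0 .
\end{equation}
This implies the theorem: \eqref{eq:infinity} then gives $h(\omega)\ne0$, so that $p_n=q/h$ exists, and \eqref{eq:Q} gives $p_n(\ii y)\ne0$ for all real $y$.

At $\omega=0$, the polynomial $q/h(0)$ is the monic Legendre polynomial $\prod_{j=1}^{n/2}(z^2-x_j^2)$, with all $x_j>0$. Hence
\[
Q(\theta,0)=h(0)\prod_{j=1}^{n/2}\big(\sin^2\theta+x_j^2\cos^2\theta\big)>0 .
\]
By continuity and periodicity, there is an $\varepsilon>0$ such that $Q>0$ for $0\le\omega\le\varepsilon$ and all $\theta$.

For $\omega\ge\varepsilon$ consider $U=\omega^{n^2+1}Q$. By \eqref{eq:heat},
\begin{equation}\label{eq:U}
\omega\dot U=\cos^2\theta\,U_{\theta\theta}+(n\sin2\theta-\omega)\,U_\theta+(1+n^2\sin^2\theta)\,U .
\end{equation}
Choose $c$ with $0<c<\min_\theta U(\theta,\varepsilon)$, and suppose that $\min_\theta U(\theta,\omega)\le c$ for some $\omega>\varepsilon$. This minimum is continuous in $\omega$, so there is a first $\omega_0>\varepsilon$ at which it equals $c$. Let it be attained at $\theta_0$. At the point $(\theta_0,\omega_0)$ we have
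\[
U=c,\qquad U_\theta=0,\qquad U_{\theta\theta}\ge0,\qquad \dot U\le0,
\]
the last because $U(\theta_0,\omega)>c$ for $\varepsilon\le\omega<\omega_0$. The left side of \eqref{eq:U} is then at most $0$, while the right side is at least $c>0$. This contradiction shows that $U>c$ for all $\omega\ge\varepsilon$, which proves \eqref{eq:positive} and the theorem. \qed

\begin{remark}
The parity of $n$ enters only through the initial value $Q(\theta,0)$. For odd $n$, equation \eqref{eq:heat} still holds, but $Q(\theta+\pi,\omega)=-Q(\theta,\omega)$, so $Q$ cannot be positive.
\end{remark}

\subsection{Two complements}\label{sec:further}

First, the argument extends to Gegenbauer weights with only a change of constants.

\begin{proposition}
Theorem~\ref{thm:main} also holds for the weight $(1-x^2)^\alpha\ee^{\ii\omega x}$, for every $\alpha>-1$.
\end{proposition}

\begin{proof}
Define the form, $h$, $q$ and $Q$ with the new weight; then \eqref{eq:q} is unchanged. Add the term $2\alpha(nf-zf')$ to $Lf$. The resulting operator is symmetric for the new form, because $(1-x^2)^{\alpha+1}$ vanishes at $\pm1$. The added term sends $z^k$ to $2\alpha(n-k)z^k$, so the rest of the proof of Lemma~\ref{lem:pde} is unaffected. The equation for $P$ gains $2\alpha(yP_y-nP)$ on the right, and \eqref{eq:heat} becomes
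\[
\omega\dot Q=\cos^2\theta\,(Q_{\theta\theta}-\gamma Q)+\big((n+\alpha)\sin2\theta-\omega\big)Q_\theta,\qquad\gamma=n(n+2\alpha).
\]
Here $\gamma>0$ for $n\ge2$. At $\omega=0$ the weight is positive and even, so the zeros of $q$ are again real, simple and symmetric. The argument of Section~\ref{sec:proof} now applies to $U=\omega^{\gamma+1}Q$.
\end{proof}

Second, if one wants only existence for the weight $\ee^{\ii\omega x}$, and nothing about zeros, there is an independent argument that is shorter still.

\begin{remark}
Let $n=2N\ge2$, and let $g$ be a polynomial of degree less than $n$ with $\langle g,z^k\rangle=0$ for $0\le k<n$. Put
\[
u(x)=\int_{-1}^x\frac{(x-t)^{n-1}}{(n-1)!}\,g(t)\,\ee^{\ii\omega t}\dd t .
\]
Then $u,u',\ldots,u^{(n-1)}$ vanish at $-1$, and by orthogonality also at $+1$. With $D=\mathrm{d}/\mathrm{d}x$, the operator $S=D^N(D-\ii\omega)^N$ has order $n$ and is formally self-adjoint in $L^2(-1,1)$. Also $S^2u=(D-\ii\omega)^n(g\,\ee^{\ii\omega x})=0$. Integrating by parts,
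\[
0=\int_{-1}^1(S^2u)\,\overline u\dd x=\int_{-1}^1|Su|^2\dd x .
\]
So $u$ solves $Su=0$ with zero initial data at $-1$. Hence $u=0$ and $g=0$, which means that $h_{n-1}(\omega)\ne0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADHW}
A.~Asheim, A.~Dea\~no, D.~Huybrechs and H.~Wang,
A Gaussian quadrature rule for oscillatory integrals on a bounded interval,
\emph{Discrete Contin. Dyn. Syst.} 34 (2014); arXiv:1212.1293.

\bibitem{BCD}
A.~Barhoumi, A.~F.~Celsus and A.~Dea\~no,
Global phase portrait and large degree asymptotics for the kissing polynomials,
\emph{Stud. Appl. Math.} 147 (2021); arXiv:2008.08724.

\bibitem{CDHI}
A.~F.~Celsus, A.~Dea\~no, D.~Huybrechs and A.~Iserles,
The kissing polynomials and their Hankel determinants,
\emph{Trans. Math. Appl.} 6 (2022); arXiv:1504.07297.

\bibitem{Deano}
A.~Dea\~no,
Large degree asymptotics of orthogonal polynomials with respect to an oscillatory weight on a bounded interval,
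\emph{J. Approx. Theory} 186 (2014); arXiv:1402.2085.

\bibitem{HKL}
D.~Huybrechs, A.~B.~J.~Kuijlaars and N.~Lejon,
A numerical method for oscillatory integrals with coalescing saddle points,
\emph{SIAM J. Numer. Anal.} 57 (2019); arXiv:1806.06549.

\bibitem{MCM}
G.~V.~Milovanovi\'c, A.~S.~Cvetkovi\'c and Z.~M.~Marjanovi\'c,
Orthogonal polynomials for the oscillatory-Gegenbauer weight,
\emph{Publ. Inst. Math. (Beograd) (N.S.)} 84(98) (2008), 49--60.

\bibitem{Nagoya}
H.~Nagoya,
Hypergeometric solutions to Schr\"odinger equations for the quantum Painlev\'e equations,
\emph{J. Math. Phys.} 52 (2011), 083509; arXiv:1109.1645.

\bibitem{PW}
M.~H.~Protter and H.~F.~Weinberger,
\emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

\bibitem{Szego}
G.~Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\appendix

\section{Multivariate oscillatory integrals for large $\omega$}\label{app:asymp}

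The principal asymptotic result of \cite{CDHI}, Theorem 3.8 there, is independent of Theorem~\ref{thm:main}. It gives the leading behaviour of
\[
I_n[f]=\frac1{n!}\int_{[-1,1]^n}f(x)\,\Delta(x)^2\,\ee^{\ii\omega|x|}\dd x,
\]
where $f$ is smooth and symmetric, $\Delta(x)=\prod_{j<k}(x_k-x_j)$, and $|x|$ denotes the sum of the coordinates. We follow \cite{CDHI} in expanding at the vertices of the cube, but replace the sums over permutations used there by a Laguerre integral, a device familiar from random matrix theory. Write $G_r=\prod_{j=0}^{r-1}j!$, and let $v_r$ be the vertex whose first $r$ coordinates are $-1$ and whose other coordinates are $+1$.

\begin{proposition}
As $\omega\to+\infty$,
\[
I_n[f]=\sum_{r+s=n}(-1)^s\,4^{rs}\,G_r^2G_s^2\Big(\frac{\ii}{\omega}\Big)^{r^2+s^2}\ee^{\ii\omega(s-r)}\big[f(v_r)+\mathcal{O}(\omega^{-1})\big].
\]
\end{proposition}

\begin{proof}
Let $F=f\Delta^2$. Repeated integration by parts in each variable gives
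\[
n!\,I_n[f]\sim\sum_v(-1)^{s(v)}\ee^{\ii\omega|v|}\sum_{m\ge0}\Big(\frac{\ii}{\omega}\Big)^{n+m}\sum_{|k|=m}\partial^kF(v),
\]
where $v$ runs over the vertices and $s(v)$ counts the coordinates equal to $+1$. Since $\int_0^\infty t^j\ee^{-t}\dd t=j!$, the innermost sum equals $\int_{[0,\infty)^n}F_m(t)\,\ee^{-|t|}\dd t$, where $F_m$ is the part of degree $m$ in the Taylor expansion of $F(v+t)$.

Take $v=v_r$, $s=n-r$ and $m_0=r(r-1)+s(s-1)$. Then $F_m=0$ for $m<m_0$, and
\[
F_{m_0}(t)=4^{rs}f(v_r)\,\Delta(t_1,\ldots,t_r)^2\,\Delta(t_{r+1},\ldots,t_n)^2 .
\]
By Heine's formula, $\int_{[0,\infty)^r}\Delta(t)^2\ee^{-|t|}\dd t$ is $r!$ times the product of the squared norms $j!^2$ of the monic Laguerre polynomials of degrees $j<r$ \cite[\S\S 2.2, 5.1]{Szego}; that is, it equals $r!\,G_r^2$. By symmetry, all $n!/(r!\,s!)$ vertices with $s(v)=s$ contribute equally. Since $n+m_0=r^2+s^2$, the formula follows.
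\end{proof}

Keeping only the terms with $|r-s|\le1$, we recover the two formulas of \cite[Theorem 3.8]{CDHI}:
\begin{align*}
I_{2N}[f]&=\frac{4^{N^2}G_N^4}{\omega^{2N^2}}\big[f(v_N)+\mathcal{O}(\omega^{-1})\big],\\
I_{2N+1}[f]&=\frac{(-1)^{N+1}\,\ii\,4^{N(N+1)}G_N^2G_{N+1}^2}{\omega^{2N(N+1)+1}}
\big[\ee^{\ii\omega}f(v_N)-\ee^{-\ii\omega}f(v_{N+1})+\mathcal{O}(\omega^{-1})\big].
\end{align*}
If $f$ is also even, the last bracket reduces to $2\ii f(v_N)\sin\omega+\mathcal{O}(\omega^{-1})$.

\end{document}
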